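\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\ui}{\mathbf{i}}
\newcommand{\uj}{\mathbf{j}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\oPol}{\overline{\mathrm{Pol}}}
\newcommand{\oL}{\overline{\Lambda}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Comp}{Comp}
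\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Alph{thmI}}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\title{Euler classes and the semi-cuspidal algebra of the Kronecker quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Maksimau and Minets identified the imaginary semi-cuspidal algebra of the Kronecker quiver, up to Morita equivalence and in any characteristic, with the reduction of a lattice in the Schur algebra of $\bbP^1$.
We give a short proof of their theorem.
It rests on the fact that a certain Euler class is not a zero divisor, which reduces the problem to a computation with symmetric polynomials.
The same argument proves their conjecture that the polynomial representation stays faithful in positive characteristic.
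\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Module categories of affine KLR algebras admit stratifications whose building blocks are the semi-cuspidal algebras~\cite{McN17,KM17b,Mur24}.
The blocks attached to real roots are Morita equivalent to polynomial rings, so the interest lies in the imaginary ones, $C(n\delta)$.
In characteristic zero, Kleshchev and Muth~\cite{KM19} described them by affine zigzag algebras.
For the Kronecker quiver $\Gamma=(1\rightrightarrows 0)$, Maksimau and Minets~\cite{MM23} found a description that is valid in every characteristic.
Our purpose is to give a simpler proof of it.

\subsection{Semi-cuspidal categories}
Let $\T_n$ be the stack of torsion sheaves of length $n$ on $\bbP^1$, and let $\FT_\lambda$ be the stack of flags of such sheaves whose type is a composition $\lambda$ of $n$.
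The \emph{Schur algebra of $\bbP^1$} is the convolution algebra
\[
\Sc_n=\bigoplus_{\mu,\lambda}H_*(\FT_\mu\times_{\T_n}\FT_\lambda).
\]
The algebra $C(n\delta)$ is Morita equivalent to $eC(n\delta)e$, where $e=\sum_\lambda e_\lambda$ is a sum of divided power idempotents.
Since $\T_n$ is open in the stack of representations of $\Gamma$, there is a restriction homomorphism $\Phi_n\colon eC(n\delta)e\to\Sc_n$.
Denote its image over $\bbZ$ by $\widetilde\Sc_n$.

Let $\Lambda_\lambda$ be the ring of $\frakS_\lambda\times\frakS_\lambda$-invariants in $\bbZ[u,v]=\bbZ[u_1,\dots,u_n,v_1,\dots,v_n]$.
Consider the map
\[
\phi\colon \bbZ[u,v]\to\bfP_n=\bbZ[x_1,\dots,x_n,c_1,\dots,c_n]/(c_1^2,\dots,c_n^2),\qquad u_i\mapsto x_i,\quad v_i\mapsto x_i-c_i,
\]
and set $\widetilde P_n=\bigoplus_\lambda\phi(\Lambda_\lambda)$.\footnote{In~\cite{MM23}, $v_i$ goes to $x_i+c_i$. This gives the same $\widetilde P_n$, because $(1+z(x_i+c_i))(1+z(x_i-c_i))=(1+zx_i)^2$.}
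For a refinement $\nu$ of $\lambda$, let $N_\nu^\lambda$ be the set of pairs $i<j$ that lie in the same block of $\lambda$ but in different blocks of $\nu$.
The main theorem of~\cite{MM23} reads as follows.

\begin{thmI}[Corollary~\ref{cor:operators}, Theorem~\ref{thm:Phi}]\label{thm:A}
Let $n>0$.
\begin{enumerate}
\item[(a)] The map $\Phi_n$ is injective over $\bbZ$, and bijective over a field of characteristic zero.
For any commutative ring $\Bbbk$, in particular for $\Bbbk=\bbF_p$, we have $eC_\Bbbk(n\delta)e\simeq\Bbbk\otimes_\bbZ\widetilde\Sc_n$.
\item[(b)] The ring $\widetilde\Sc_n$ is isomorphic to the subring of $\End(\widetilde P_n)$ generated by multiplications by elements of $\widetilde P_n$, the inclusions $\rmS_\lambda^\nu\colon\phi(\Lambda_\lambda)\to\phi(\Lambda_\nu)$, and the operators
\begin{equation}\label{eq:curve-merge}
\rmM_\nu^\lambda\colon\phi(\Lambda_\nu)\to\phi(\Lambda_\lambda),\qquad
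P\mapsto\sum_{w\in\frakS_\lambda/\frakS_\nu}w\Bigg(P\prod_{(i,j)\in N_\nu^\lambda}\Big(1+\frac{c_i+c_j}{x_j-x_i}\Big)\Bigg).
\end{equation}
\end{enumerate}
\end{thmI}

We also recover the split-merge basis of $\widetilde\Sc_n$ (Proposition~\ref{prop:basis}) and the Morita equivalence (Proposition~\ref{prop:Morita}).
In addition, we obtain a statement that is conjectured in~\cite{MM23}, and for which we know of no earlier proof.

\begin{thmI}[Corollary~\ref{cor:faithful}]\label{thm:B}
For any commutative ring $\Bbbk$, the representation $\Bbbk\otimes\widetilde P_n$ of $\Bbbk\otimes\widetilde\Sc_n$ is faithful.
\end{thmI}

The idea is the following.
Write $C=C(n\delta)$.
The polynomial representation of $C$ is the projective module $Ce_{(n)}$.
The Euler class
\[
E_\lambda=\prod_{(i,j)\in N_\lambda^{(n)}}(v_i-u_j)^2\ \in\ e_\lambda Ce_\lambda
\]
factors through $e_{(n)}$, so an element $a\in Ce_\lambda$ that acts by zero satisfies $aE_\lambda=0$.
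But $E_\lambda$ is not a zero divisor, because it becomes monic once we translate the dots in each block.
Thus faithfulness is known before anything has been computed, and injectivity of $\Phi_n$ becomes a question about the commutative rings $e_{(m)}C(m\delta)e_{(m)}$.

\subsection{Earlier work}
The proof in~\cite{MM23} goes in the opposite direction.
It first constructs a basis of $\Sc_n$, using Quot schemes, equivariant localization and an analysis of highest terms.
It then constructs a basis of the divided power KLR algebra, reduces it to a spanning set of $eCe$, and compares the two.
The last step needs a series of identities for Demazure operators and the relations of Franzen and Reineke~\cite{FR19}.
We use none of these ingredients, and our proof of injectivity involves no basis of either algebra.

We do keep from~\cite{MM23} the shape of both bases, the elements $f_k$ and $1*f_k$ of Section~\ref{subs:shuffle}, and the construction of $\Phi_n$.
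What shortens Section~\ref{subs:shuffle} is a generating function for $1*f_k$.
The argument with $E_\lambda$ is an algebraic form of the Atiyah--Bott lemma~\cite[\S 13]{AB83}, and the translation of dots is the one that defines spectral parameters in~\cite{KKK18}.
Lemma~\ref{lm:free} is standard, cf.~\cite{KM17b,EK18}.

The sequel~\cite{MM25} treats semi-cuspidal quotients of quiver Schur algebras by an extension of the theory of parity sheaves.
It also corrects the description of $H^*(\T_n,\bbZ)$ given in~\cite{MM23}; we need to know this ring only for $n=1$.
Lai and Minets~\cite{LM25} study algebras of the same kind as $\Sc_n$ through twisted convolution algebras, and Schiffmann and Yang~\cite{SY26} extend $\Sc_n$ to sheaves of positive rank over $\bbQ$.
We do not consider the curves of higher genus that also appear in~\cite{MM23}.

\subsection{Organization of paper}
Section~\ref{sec:KLR} collects standard facts about KLR algebras.
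Faithfulness is proved in Section~\ref{sec:cusp}.
In Section~\ref{sec:pol} we compute the polynomial representation and find a basis of $eCe$.
Geometry enters only in Section~\ref{sec:geom}, where we translate the outcome into Theorem~\ref{thm:A}.
Appendix~\ref{app:Morita} proves the Morita equivalence, and is not used elsewhere.

\subsubsection*{Notations}
The coefficient ring is $\bbZ$ unless stated otherwise, and a subscript $\Bbbk$ denotes extension of scalars.
Stacks are complex, and $H_*$ is Borel--Moore homology.
We write $\Comp(n)$ for the set of compositions of $n$, and $\nu\subset\lambda$ if $\nu$ refines $\lambda$.
The group $W_\lambda=\frakS_\lambda\times\frakS_\lambda$ permutes the $u_i$ and the $v_i$ separately, while $\frakS_n$ acts on $\bfP_n$ by permuting the pairs $(x_i,c_i)$.
We abbreviate $\Lambda_n=\Lambda_{(n)}$.

\section{KLR algebra of the Kronecker quiver}\label{sec:KLR}

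\subsection{KLR algebra}
A \emph{word of weight $n\delta$} is a sequence $\ui=(i_1,\dots,i_{2n})$ of $n$ zeroes and $n$ ones.
The KLR algebra $R=R(n\delta)$ is generated by orthogonal idempotents $1_\ui$ with sum $1$, dots $y_1,\dots,y_{2n}$ and crossings $\psi_1,\dots,\psi_{2n-1}$.
The dots commute with each other and with the $1_\ui$, distant crossings commute, $\psi_r1_\ui=1_{s_r\ui}\psi_r$, and
\begin{align*}
(\psi_ry_k-y_{s_r(k)}\psi_r)1_\ui&=\delta_{i_r,i_{r+1}}(\delta_{k,r+1}-\delta_{k,r})1_\ui,\\
\psi_r^21_\ui&=(1-\delta_{i_r,i_{r+1}})(y_r-y_{r+1})^21_\ui,\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\ui&=\delta_{i_r,i_{r+2}}(1-\delta_{i_r,i_{r+1}})(y_r-2y_{r+1}+y_{r+2})1_\ui.
\end{align*}
These relations are preserved by the anti-involution that fixes the generators, and by adding one and the same central variable to all dots.

We use the basis theorem and the polynomial representation, see~\cite{KL09} and~\cite[\S 3.2]{Rou08}.
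\begin{enumerate}
\item[(R1)] For each $\ui$ and $w\in\frakS_{2n}$, define $\psi_w1_\ui$ by any reduced expression of $w$.
Then the elements $\psi_wy_1^{a_1}\cdots y_{2n}^{a_{2n}}1_\ui$ form a basis of $R$.
\item[(R2)] The algebra $R$ acts faithfully on $\Pol=\bigoplus_\ui\bbZ[u,v]1_\ui$ as follows.
The dot on the $k$-th strand of color $0$ acts by $u_k$, and the dot on the $k$-th strand of color $1$ by $v_k$.
A crossing $\psi_r$ of equal colors acts by $(y_{r+1}-y_r)^{-1}(1-s_r)$, where $s_r$ exchanges the two variables involved.
A crossing $01\to10$ acts by the identity of $\bbZ[u,v]$.
A crossing $10\to01$ of the $i$-th one with the $j$-th zero acts by $(v_i-u_j)^2$.
\end{enumerate}

\subsection{Divided powers}\label{subs:div}
For $\lambda\in\Comp(n)$, let $\uj_\lambda=0^{\lambda_1}1^{\lambda_1}0^{\lambda_2}1^{\lambda_2}\cdots$.
We view $W_\lambda$ as the subgroup of $\frakS_{2n}$ that preserves each run of equal letters in $\uj_\lambda$, and denote its longest element by $w_{0,\lambda}$.
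The following facts are classical, see~\cite{Dem73} and~\cite[\S 2.2]{KL09}.

The dots and the elements $\psi_w1_{\uj_\lambda}$, $w\in W_\lambda$, generate the nil-Hecke algebra $\NH_\lambda=\End_{\Lambda_\lambda}(\bbZ[u,v])$, which is a matrix algebra over $\Lambda_\lambda$.
Put $D_\lambda=\psi_{w_{0,\lambda}}1_{\uj_\lambda}$.
Let $\rho_\lambda$ be the monomial with $0,1,2,\dots$ dots on the successive strands of each run, so that $D_\lambda(\rho_\lambda)=1$.
The idempotent $e_\lambda=D_\lambda\rho_\lambda$ projects $\Pol$ onto $\Lambda_\lambda1_{\uj_\lambda}$, and
\begin{equation}\label{eq:D}
e_\lambda V=D_\lambda V\ \text{ for any $R$-module $V$},\qquad D_\lambda\psi_w=0\ \text{ for $1\ne w\in W_\lambda$}.
\end{equation}
We set $e=\sum_\lambda e_\lambda$, and identify $P\in\Lambda_\lambda$ with $Pe_\lambda\in e_\lambda Re_\lambda$.

For $\nu\subset\lambda$, the element $d=w_{0,\lambda}w_{0,\nu}$ is the shortest in $dW_\nu$, and $D_\lambda=\psi_d\psi_{w_{0,\nu}}1_{\uj_\lambda}$.
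On $\Lambda_\nu 1_{\uj_\lambda}$, the element $\psi_d$ acts by
\[
\partial_\nu^\lambda(P)=\sum_{w\in W_\lambda/W_\nu}w\Bigg(\frac{P}{\prod_{(i,j)\in N_\nu^\lambda}(u_i-u_j)(v_i-v_j)}\Bigg).
\]
The $\Lambda_\lambda$-module $\Lambda_\nu$ is free of finite rank, and the pairing $\partial_\nu^\lambda(PQ)$ on it is perfect.
This is equivariant Poincar\'e duality for partial flag varieties.

\subsection{Splits and merges}\label{subs:SM}
Let $\nu\subset\lambda$, and let $\tau$ be the permutation that takes $\uj_\nu$ to $\uj_\lambda$ and keeps the order of the strands of each color.
Define the \emph{split} and the \emph{merge} by
\[
\rmS_\lambda^\nu=\psi_{\tau^{-1}}e_\lambda,\qquad \rmM_\nu^\lambda=\psi_d\psi_\tau e_\nu.
\]
By (R2), the split acts as the inclusion $\Lambda_\lambda\subset\Lambda_\nu$, and
\begin{equation}\label{eq:merge}
\rmM_\nu^\lambda(P)=\partial_\nu^\lambda(E_\nu^\lambda P),\qquad E_\nu^\lambda=\prod_{(i,j)\in N_\nu^\lambda}(v_i-u_j)^2.
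\end{equation}
Since $\Pol$ is faithful, we have $\rmS_\lambda^\nu\in e_\nu Re_\lambda$ and $\rmM_\nu^\lambda\in e_\lambda Re_\nu$, and both operations are transitive with respect to refinement.
Note that $E_\lambda=E_\lambda^{(n)}$.

\begin{lm}\label{lm:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Acting on $1\in\Lambda_n$ gives an isomorphism of $R$-modules $Re_{(n)}\simeq\Pol$.
\item[(b)] Let $\{b\}$, $\{b^*\}$ be dual bases of $\Lambda_\lambda$ over $\Lambda_n$.
Then $E_\lambda=\sum_b b\,\rmS_{(n)}^\lambda\rmM_\lambda^{(n)}\,b^*$ in $e_\lambda Re_\lambda$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\tau$ take a word $\ui$ to $0^n1^n$, keeping the order within each color.
By (R1) and the anti-involution,
\begin{equation}\label{eq:rank-one}
1_\ui R1_{0^n1^n}=\psi_{\tau^{-1}}\NH_{(n)},\qquad 1_{0^n1^n}R1_\ui=\NH_{(n)}\psi_\tau.
\end{equation}
Here $\psi_{\tau^{-1}}$ acts by the identity of $\bbZ[u,v]$, and evaluation at $1$ identifies $\NH_{(n)}e_{(n)}$ with $\bbZ[u,v]$.
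This proves (a).
In (b), the right-hand side sends $P\in\Lambda_\lambda$ to $\sum_bb\,\partial_\lambda^{(n)}(b^*E_\lambda P)=E_\lambda P$.
\end{proof}

\section{Semi-cuspidal algebra}\label{sec:cusp}

\subsection{Parabolic subalgebras}
A word is \emph{non-cuspidal} if one of its prefixes has more ones than zeroes, and \emph{cuspidal} otherwise.
Let $1_\nc$ be the sum of $1_\ui$ over the non-cuspidal words.
The \emph{semi-cuspidal algebra} is $C=C(n\delta)=R/R1_\nc R$.
Its formation commutes with extension of scalars.
Using Lemma~\ref{lm:basic}(a), we set
\[
\oPol=\Pol/R1_\nc\Pol\simeq Ce_{(n)},\qquad \oL_\lambda=e_\lambda\oPol\simeq e_\lambda Ce_{(n)}.
\]
Thus $\oL_\lambda$ is a quotient ring of $\Lambda_\lambda$.

Placing diagrams side by side embeds $R_\lambda=\bigotimes_jR(\lambda_j\delta)$ into $R$.
Denote the unit of $R_\lambda$ by $1_\lambda$, and put $C_\lambda=\bigotimes_jC(\lambda_j\delta)$.
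By (R1), the right $R_\lambda$-module $R1_\lambda$ is free on the elements $\psi_\sigma$, where $\sigma$ runs over the \emph{shuffles}, that is, the permutations which increase on each of the consecutive intervals of lengths $2\lambda_1,2\lambda_2,\dots$.

\begin{lm}\label{lm:free}
We have $C1_\lambda=R1_\lambda\otimes_{R_\lambda}C_\lambda=\bigoplus_\sigma\psi_\sigma\otimes C_\lambda$ as quotients of $R1_\lambda$.
\end{lm}
\begin{proof}
A concatenation of words of weights $\lambda_j\delta$ is non-cuspidal as soon as one of them is.
Hence $R_\lambda\to C$ factors through $C_\lambda$, and $R1_\lambda\to C1_\lambda$ factors through the tensor product.
Conversely, a shuffle of cuspidal words is cuspidal.
So $1_\nc$ annihilates the tensor product, which is therefore a quotient of $C1_\lambda$.
\end{proof}

The $R_\lambda$-module $1_\lambda\Pol$ is the tensor product of the polynomial representations of the factors, and $R_\lambda$ acts on $1_\lambda\oPol$ through $C_\lambda$.
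So the equality $\bigotimes_j\Lambda_{\lambda_j}=\Lambda_\lambda$ induces a surjection
\begin{equation}\label{eq:tensor}
\textstyle\bigotimes_j\oL_{\lambda_j}\twoheadrightarrow\oL_\lambda.
\end{equation}

\subsection{Faithfulness}

\begin{thm}\label{thm:faithful}
For any commutative ring $\Bbbk$, the algebra $eC_\Bbbk e$ acts faithfully on $\bigoplus_\lambda\Bbbk\otimes\oL_\lambda$.
\end{thm}
\begin{proof}
Lemmas~\ref{lm:basic} and~\ref{lm:free} survive extension of scalars, so we work over $\Bbbk$ and drop it from the notation.
View $E_\lambda\in\bigotimes_j\Lambda_{\lambda_j}$ as a polynomial in the dots of $C_\lambda$.
Adding $t^j$ to all dots in the $j$-th tensor factor, for each $j$, defines a homomorphism
\[
\kappa\colon C_\lambda\to C_\lambda[t].
\]
It is injective, since setting $t=0$ gives the identity.
The polynomial $\kappa(E_\lambda)$ is a product of factors $(v_i-u_j+t^k-t^l)^2$ with $k<l$, so it is monic in $t$.
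Hence $E_\lambda$ is not a zero divisor in $C_\lambda$.
By Lemma~\ref{lm:free}, right multiplication by $E_\lambda$ is injective on $C1_\lambda$.

Now let $a\in e_\mu Ce_\lambda$ annihilate $\oL_\lambda\simeq e_\lambda Ce_{(n)}$.
Then $a\,b\,\rmS_{(n)}^\lambda=0$ for all $b\in\Lambda_\lambda$.
Lemma~\ref{lm:basic}(b) gives $aE_\lambda=0$, and so $a=0$.
\end{proof}

\section{Polynomial representation and basis}\label{sec:pol}

\subsection{The map $\phi$}
We first check that the action of $eRe$ is compatible with $\phi$.

\begin{lm}\label{lm:phi}
The map $\phi\colon\Lambda_\lambda\to\bfP_n^{\frakS_\lambda}$ factors through $\oL_\lambda$.
It intertwines the merges~\eqref{eq:merge} with the operators~\eqref{eq:curve-merge}.
\end{lm}
\begin{proof}
The ring $\bfP_n$ embeds into its localization at the differences $x_i-x_j$, $i\neq j$.
There the images of $u_i-u_j$, $v_i-v_j$ and $v_i-u_j$ are invertible for $i\ne j$, and we extend $\phi$ to fractions with such denominators.
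On the other hand, $\phi((v_i-u_i)^2)=0$.

Let $\ui$ be non-cuspidal, so that its $r$-th one precedes its $r$-th zero for some $r$.
Then the operator $\psi_\tau$ in~\eqref{eq:rank-one} takes values in the multiples of $F=\prod_{i\le r\le j}(v_i-u_j)^2$.
Subsets of $\{1,\dots,n\}$ of sizes $r$ and $n-r+1$ always meet, so $\phi(wF)=0$ for all $w\in W_{(n)}$.
Every element of $\NH_{(n)}$ acts as a combination of such $w$, whose coefficients are fractions as above.
Hence $\phi$ annihilates $e_{(n)}R1_\ui\Pol$, which proves the first claim for $\lambda=(n)$.

For general $\lambda$, let $P\in\Lambda_\lambda$ vanish in $\oL_\lambda$.
Then each $\rmM_\lambda^{(n)}(b^*P)$ vanishes in $\oL_n$, so $\phi(E_\lambda P)=0$ by Lemma~\ref{lm:basic}(b).
Since $\phi(E_\lambda)$ is invertible in the localization, $\phi(P)=0$.

By transitivity, it suffices to prove the second claim when two blocks $I$, $J$ are merged.
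The term of~\eqref{eq:merge} indexed by $(w_u,w_v)$ is killed by $\phi$ unless $w_v(I)\cap w_u(J)=\emptyset$, that is, unless $w_u\frakS_\nu=w_v\frakS_\nu$.
In the remaining terms we use the identity
\[
\phi\left(\frac{(v_i-u_j)^2}{(u_i-u_j)(v_i-v_j)}\right)
=\frac{(x_i-x_j-c_i)^2-c_j^2}{(x_i-x_j)(x_i-x_j-c_i+c_j)}
=1+\frac{c_i+c_j}{x_j-x_i}.\qedhere
\]
\end{proof}

\subsection{Shuffle products}\label{subs:shuffle}
The formula $P*Q=\rmM_{(a,b)}^{(a+b)}(P\otimes Q)$ defines an associative product on $\bigoplus_{n\ge0}\Lambda_n$, where $\Lambda_0=\bbZ$.
By~\eqref{eq:tensor}, it descends to $\bigoplus_n\oL_n$.
For $k\ge0$, put $f_k=(u-v)u^k\in\Lambda_1$, and define $t_k\in\Lambda_n$ by
\begin{equation}\label{eq:t}
\prod_{i=1}^n\frac{z-v_i}{z-u_i}=1+\sum_{k\ge0}t_kz^{-k-1}.
\end{equation}

\begin{lm}\label{lm:t}
Let $P\in\Lambda_n$, and write $P|_{v_n=u_n}=\sum_mP_mu_n^m$ with $P_m\in\Lambda_{n-1}$.
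Then $Pt_k=\sum_mP_m*f_{k+m}$ in $\oL_n$.
\end{lm}
\begin{proof}
For the unit $1\in\Lambda_{n-1}$, formula~\eqref{eq:merge} reads
\[
1*f_k=\sum_{j=1}^nu_j^k\,\frac{\prod_i(u_j-v_i)}{\prod_{i\ne j}(u_j-u_i)}\ \sum_{l=1}^n\prod_{i\ne l}\frac{u_j-v_i}{v_l-v_i}.
\]
The inner sum equals $1$ by Lagrange interpolation.
Expanding~\eqref{eq:t} in partial fractions, we see that $1*f_k=t_k$.
As merges are $\Lambda_n$-linear, $Pt_k$ is the merge of $P\cdot(u_n-v_n)u_n^k$.
Now $(u-v)^21_{01}=\psi_11_{10}\psi_1$, so $(u-v)^2$ vanishes in $\oL_1$.
By~\eqref{eq:tensor}, we may therefore set $v_n=u_n$ in the factor $P$.
\end{proof}

\begin{prop}\label{prop:Lambda}
The map $\phi\colon\oL_\lambda\to\bfP_n^{\frakS_\lambda}$ is injective, and becomes bijective over $\bbQ$.
The map~\eqref{eq:tensor} is an isomorphism.
The ring $\oL_n$ has a $\bbZ$-basis
\begin{equation}\label{eq:basis-L}
m_\pi*f_{k_1}*\dots*f_{k_r},\qquad 0\le r\le n,\quad 0\le k_1\le\dots\le k_r,
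\end{equation}
where $m_\pi$ runs over the monomial symmetric polynomials in $u_1,\dots,u_{n-r}$.
\end{prop}
\begin{proof}
By~\eqref{eq:t}, the elementary symmetric polynomials in $u$ and in $v$ agree modulo the ideal generated by the $t_k$.
So Lemma~\ref{lm:t} gives
\[
\oL_n=\bbZ[u]^{\frakS_n}+\sum_k\oL_{n-1}*f_k.
\]
For $n=2$, formula~\eqref{eq:t} shows that $t_l|_{v_2=u_2}=f_l$.
The same lemma then gives $f_l*f_k=t_lt_k=f_k*f_l$ in $\oL_2$.
By induction on $n$, the elements~\eqref{eq:basis-L} span $\oL_n$.

Apply $\phi$ to~\eqref{eq:basis-L}.
By~\eqref{eq:curve-merge}, the part of lowest degree in the $c_i$ is
\[
\sum_{w\in\frakS_n/\frakS_{n-r}}w\Big(m_\pi(x_1,\dots,x_{n-r})\prod_{s=1}^rc_{n-r+s}\,x_{n-r+s}^{k_s}\Big).
\]
This is a positive multiple of the sum of one $\frakS_n$-orbit of monomials in $\bfP_n$, and every orbit occurs exactly once.
Hence the images of~\eqref{eq:basis-L} form a basis of $\bbQ\otimes\bfP_n^{\frakS_n}$, which settles the case $\lambda=(n)$.
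In general, the composition of~\eqref{eq:tensor} with $\phi$ is a tensor product of maps between free $\bbZ$-modules which are bijective over $\bbQ$.
The remaining claims follow.
\end{proof}

Thus $\bigoplus_\lambda\oL_\lambda\simeq\widetilde P_n$, and Theorem~\ref{thm:faithful} takes the following form.

\begin{corr}\label{cor:faithful}
For any commutative ring $\Bbbk$, the algebra $eC_\Bbbk e$ acts faithfully on $\Bbbk\otimes\widetilde P_n$.\qed
\end{corr}

\subsection{Basis of $eCe$}
It remains to find generators of $eCe$, and we read them off from Lemma~\ref{lm:free}.
Fix $\lambda,\mu\in\Comp(n)$.
Let $A=(a_{ij})$ be a matrix of non-negative integers with row sums $\mu_i$ and column sums $\lambda_j$; such matrices index $\frakS_\mu\backslash\frakS_n/\frakS_\lambda$.
Its non-zero entries form a composition $\lambda'\subset\lambda$ when read by columns, and $\mu'\subset\mu$ when read by rows.
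Let $\sigma_A$ be the permutation that takes $\uj_{\lambda'}$ to $\uj_{\mu'}$ by rearranging the blocks $0^{a_{ij}}1^{a_{ij}}$ accordingly.
Write it as a reduced product of exchanges of adjacent blocks, and perform each exchange in three steps:
\[
0^a1^a0^b1^b\to0^a0^b1^a1^b\to0^b0^a1^b1^a\to0^b1^b0^a1^a.
\]
The first two steps are the diagram of a merge, and the third is that of a split.
Hence $\rmR_A=\psi_{\sigma_A}e_{\lambda'}$ is a product of splits and merges, and lies in $e_{\mu'}Re_{\lambda'}$.

\begin{prop}\label{prop:basis}
We have an isomorphism of $\bbZ$-modules
\[
\bigoplus_A\oL_{\lambda'}\to e_\mu Ce_\lambda,\qquad (P_A)\mapsto\sum_A\rmM_{\mu'}^\mu\,\rmR_A\,P_A\,\rmS_\lambda^{\lambda'}.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lm:free},
\begin{equation}\label{eq:shuffles}
1_{\uj_\mu}Ce_\lambda=\bigoplus_\sigma\psi_\sigma\otimes1_{\sigma^{-1}\uj_\mu}C_\lambda e_\lambda.
\end{equation}
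A shuffle $\sigma$ amounts to a division of $\uj_\mu$ into subwords of lengths $2\lambda_j$.
It contributes only if these subwords have weights $\lambda_j\delta$ and are cuspidal.
In that case each subword takes at least as many zeroes as ones from the first $i$ blocks of $\uj_\mu$.
These blocks contain equally many zeroes and ones, so equality holds for every subword and every $i$.
Thus the $j$-th subword meets the $i$-th block in $0^{a_{ij}}1^{a_{ij}}$ for some matrix $A$, and $\sigma^{-1}\uj_\mu=\uj_{\lambda'}$.

Let $\tau$ and $d$ be attached to $\mu'\subset\mu$ as in Section~\ref{sec:KLR}.
The shuffles with matrix $A$ are the products $w\tau\sigma_A$, where $w$ runs over the shortest representatives of $W_\mu/W_{\mu'}$.
No two strands cross twice in such a product, so we may take $\psi_\sigma=\psi_w\psi_\tau\psi_{\sigma_A}$.
We draw $\psi_\tau\psi_{\sigma_A}$ so that each run of $\uj_{\lambda'}$ travels as a cable of parallel strands.
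The braid relation has no correction term for the colors $iij$ and $jii$, so crossings inside a cable slide along it.
Therefore
\[
D_\mu\psi_\tau\psi_{\sigma_A}=\psi_d\psi_{w_{0,\mu'}}\psi_\tau\psi_{\sigma_A}1_{\uj_{\lambda'}}=\psi_d\psi_\tau\psi_{\sigma_A}D_{\lambda'}.
\]
Now apply $D_\mu$ to~\eqref{eq:shuffles}.
By~\eqref{eq:D}, the summands with $w\ne1$ are killed, and we get
\[
e_\mu Ce_\lambda=\bigoplus_A\psi_d\psi_\tau\psi_{\sigma_A}\otimes e_{\lambda'}C_\lambda e_\lambda.
\]
The sum is direct because the $d\tau\sigma_A$ are distinct shuffles.
Finally, $P\mapsto P\,\rmS_\lambda^{\lambda'}$ identifies $\oL_{\lambda'}$ with $e_{\lambda'}C_\lambda e_\lambda$, by Lemma~\ref{lm:basic}(a) for each factor of $C_\lambda$ and the isomorphism~\eqref{eq:tensor}.
\end{proof}

Letting $P_A$ run over tensor products of the elements~\eqref{eq:basis-L}, we obtain a $\bbZ$-basis of $eCe$.
In particular, $eCe$ is generated by polynomials, splits and merges.
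Their action is given by Lemma~\ref{lm:phi}, so Corollary~\ref{cor:faithful} yields the following description.

\begin{corr}\label{cor:operators}
The action on $\widetilde P_n$ identifies $eCe$ with the ring of operators in Theorem~\ref{thm:A}(b).\qed
\end{corr}

\section{Comparison with sheaves on $\bbP^1$}\label{sec:geom}

\subsection{Construction of $\Phi_n$}
Let $\X=\X_n$ be the stack of representations $V_1\rightrightarrows V_0$ of dimension $n\delta$.
Let $\Y_\ui$ be the stack of such representations with a composition series of type $\ui$.
By~\cite{VV11}, and by~\cite{Mak15} for integer coefficients, $R$ is isomorphic to the convolution algebra $\bigoplus_{\ui,\uj}H_*(\Y_\ui\times_\X\Y_\uj)$.
This isomorphism identifies $\Pol$ with $\bigoplus_\ui H^*(\Y_\ui)$, the variables $u_k$, $v_k$ being the Chern roots of $V_0$, $V_1$.
For generalities on convolution, see~\cite{CG10}.

Let $\Y_\lambda$ be the stack of representations with a flag of subrepresentations whose subquotients have dimensions $\lambda_j\delta$.
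We have $H^*(\Y_\lambda)=\Lambda_\lambda$.
Since the vertex $0$ is a sink, the forgetful map $p\colon\Y_{\uj_\lambda}\to\Y_\lambda$ is a bundle of products of full flag varieties.
Its graph defines convolution classes $z_\lambda$ and $z'_\lambda$, which act by $p^*$ and by $p_*=D_\lambda$ respectively.
We have $z'_\lambda\rho_\lambda z_\lambda=p_*(\rho_\lambda)=1$, and $z_\lambda z'_\lambda\rho_\lambda=e_\lambda$ by (R2).
Hence the maps $a\mapsto z_\mu az'_\lambda\rho_\lambda$ give an isomorphism of algebras
\begin{equation}\label{eq:eRe}
\bigoplus_{\mu,\lambda}H_*(\Y_\mu\times_\X\Y_\lambda)\simeq eRe,
\end{equation}
which respects the actions on $\bigoplus_\lambda\Lambda_\lambda$.

A representation is \emph{regular} if some linear combination $g$ of its two arrows is invertible.
Taking the cokernel of $V_1\otimes\mathcal O(-1)\to V_0\otimes\mathcal O$ identifies regular representations with torsion sheaves on $\bbP^1$, see~\cite{Bei78}.
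This realizes $\T_n$ as an open substack of $\X$.
A subrepresentation $V'$ of a regular representation satisfies $\dim V'_1\le\dim V'_0$, with equality if and only if $gV'_1=V'_0$.
Therefore the preimage of $\T_n$ in $\Y_\lambda$ is $\FT_\lambda$, and its preimage in $\Y_\ui$ is empty for non-cuspidal $\ui$.
Restriction to $\T_n$ commutes with convolution and kills $1_\nc$.
Via~\eqref{eq:eRe}, it induces the homomorphism $\Phi_n\colon eCe\to\Sc_n$.

\subsection{Realization of $eCe$ inside $\Sc_n$}
We have $\T_1=[(\mathbb C^2\setminus 0)/\mathbb G_m^2]$, so that
\[
H^*(\T_1)=\bbZ[u,v]/(u-v)^2=\bfP_1.
\]
Pulling back Chern roots along the direct sum map $\T_1^n\to\FT_\lambda$, we see that $\phi$ factors as
\begin{equation}\label{eq:factor}
\Lambda_\lambda=H^*(\Y_\lambda)\to H^*(\FT_\lambda)\to H^*(\T_1^n)=\bfP_n.
\end{equation}

\begin{thm}\label{thm:Phi}
The map $\Phi_n$ is injective over $\bbZ$, and bijective over any field of characteristic zero.
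\end{thm}
\begin{proof}
Let $a\in e_\mu Re_\lambda$ restrict to zero over $\T_n$.
For any $P\in\Lambda_\lambda$, the class $a(P)$ then restricts to zero on $\FT_\mu$, so $\phi(a(P))=0$ by~\eqref{eq:factor}.
Thus $a$ acts by zero on $\widetilde P_n$, and it vanishes in $C$ by Corollary~\ref{cor:faithful}.

It remains to prove surjectivity over $\bbQ$.
By Heinloth~\cite[Theorem~1]{Hei12}, the graded vector space $H^*(\T_m,\bbQ)$ is isomorphic to $\bbQ\otimes\bfP_m^{\frakS_m}$, where $\deg x_i=\deg c_i=2$.
By Proposition~\ref{prop:Lambda}, the composition~\eqref{eq:factor} for $\lambda=(m)$ maps onto the latter space.
Comparing dimensions, we find that $H^*(\X_m,\bbQ)\to H^*(\T_m,\bbQ)$ is surjective.

As in~\cite{MM23,SY26}, stratify $\Y_\mu\times_\X\Y_\lambda$ by the relative position of the two flags, that is, by the dimension vectors $\beta_{ij}$ of the associated bigraded representation.
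A stratum is the quotient of the vector space of representations preserving two fixed flags by the stabilizer of these flags.
Passing to the bigraded representation is a linear surjection on this space, and a surjection with unipotent kernel on this group.
So the stratum is smooth, and has the cohomology of the product of the stacks of representations of dimensions $\beta_{ij}$.
This cohomology is even.

For invertible $g$, the condition $gV'_1=V'_0$ is stable under sums and intersections.
Hence the regular part of a stratum is empty unless $\beta_{ij}=a_{ij}\delta$ for all $i,j$.
In that case it is the preimage of $\prod\T_{a_{ij}}$, because the arrows are block triangular.
Restriction to the regular part is then the surjection $\bigotimes H^*(\X_{a_{ij}},\bbQ)\to\bigotimes H^*(\T_{a_{ij}},\bbQ)$.
In particular, the regular parts also have even homology.
The long exact sequences of both stratifications thus break into short ones, and surjectivity follows by adding the strata one at a time.
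\end{proof}

We conclude that $\Phi_n$ identifies $eCe$ with $\widetilde\Sc_n$, and so $eC_\Bbbk e=\Bbbk\otimes eCe\simeq\Bbbk\otimes\widetilde\Sc_n$ for every $\Bbbk$.
Together with Corollaries~\ref{cor:operators} and~\ref{cor:faithful}, this proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\appendix
\section{Morita equivalence}\label{app:Morita}
In~\cite{MM23}, the Morita equivalence between $C_\Bbbk$ and $eC_\Bbbk e$ is deduced, for a field $\Bbbk$, from imaginary Schur--Weyl duality~\cite{KM17a,KM17b}.
We give a direct argument, in which the computation is a form of Garland's identity~\cite{Gar78}.
It uses two standard facts.

First, let $U$ be the $\bbQ$-algebra generated by $\theta_0,\theta_1$ subject to the Serre relations $(\operatorname{ad}\theta_i)^3\theta_{1-i}=0$.
Let $X,H,Y$ be the standard basis of $\mathfrak{sl}_2$.
Then $\theta_0\mapsto X$, $\theta_1\mapsto Yt$ identifies $U$ with the enveloping algebra of
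\[
\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+=Yt\,\bbQ[t]\oplus Ht\,\bbQ[t]\oplus X\,\bbQ[t]\subset\mathfrak{sl}_2[t],
\]
see~\cite[Theorems~7.4 and~9.11]{Kac90}.
Second, for a finite-dimensional $R$-module $L$ over any field, the rule $\theta_{i_1}\cdots\theta_{i_{2n}}\mapsto\dim1_\ui L$ defines a linear form $\chi_L$ on the weight space $U_{n\delta}$.
This follows from the categorified Serre relations~\cite{KL11,Rou08}.

\begin{prop}\label{prop:Morita}
We have $CeC=C$.
Hence $C_\Bbbk$ is Morita equivalent to $eC_\Bbbk e$ for any commutative ring $\Bbbk$.
\end{prop}
\begin{proof}
Suppose that $C/CeC\ne0$.
By (R1), it is a finitely generated graded module over the central subring $\Lambda_n\subset R$.
By the graded Nakayama lemma, it has a non-zero finite-dimensional quotient $L$ over some $\bbF_p$.
The form $\chi_L$ is non-zero, and vanishes on non-cuspidal words.
It also vanishes on the words $\uj_\lambda$, because $e_\lambda$ generates the matrix algebra $\NH_\lambda$ as a two-sided ideal.

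Order the PBW monomials as $\mathfrak n_-,\mathfrak h,\mathfrak n_+$.
A monomial of weight $n\delta$ has equally many factors from $\mathfrak n_-$ and from $\mathfrak n_+$.
Let $K$ be the span of those for which this number is positive, so that $U_{n\delta}=U(\mathfrak h)_{n\delta}\oplus K$.
Elements of $\mathfrak n_-$ are combinations of words with more ones than zeroes, so $\chi_L(K)=0$.

Let $\mathfrak{sl}_2[t]$ act on $(\bbQ^2)^{\otimes n}[z_1,\dots,z_n]$, with $t$ acting by $z_i$ in the $i$-th factor.
An element $a\in U_{m\delta}$ multiplies the tensor product of the highest weight vectors by a polynomial $\eta(a)$, and $\eta$ is multiplicative.
We have $\eta(K)=0$ and $\eta(Ht^k)=\sum_iz_i^k$.
Therefore $\eta$ identifies $U_{n\delta}/K$ with the space of symmetric polynomials of degree $n$.
Moreover, $\eta(\theta_0^m\theta_1^m)$ is $(m!)^2$ times the $m$-th elementary symmetric polynomial.
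Hence the words $\uj_\lambda$ span $U_{n\delta}/K$.
This forces $\chi_L=0$, a contradiction.
\end{proof}

\end{document}
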